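\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cla}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.}}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\LL}{\boldsymbol{\mathcal L}}
\newcommand{\SET}{\mathcal{SET}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mZ}{\mathbb{Z}}

\begin{document}

\title[Prime linear Maltsev conditions]{The weakest and the strongest\\ prime linear Maltsev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear Maltsev conditions that determine prime filters in the lattice of interpretability types of varieties. To every non-trivial finite group we assign a linear idempotent strong Maltsev condition, and we prove that it is prime. Our main result is that, apart from $x=y$, the strongest prime linear Maltsev conditions are exactly the following: having a constant term, having a Maltsev term, and the conditions assigned to the finite simple groups. Every other prime linear Maltsev condition follows from one of these. We also find the weakest one, and we show that there are continuum many in between.
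\end{abstract}

\maketitle

\section{Introduction}

We begin with the notions needed to state our results. All operation symbols have positive finite arity, and a {\em constant} of a variety is a unary term $c$ that satisfies $c(x)=c(y)$. A variety $\var V$ {\em interprets} in a variety $\var W$ if the operation symbols of $\var V$ can be replaced by terms of $\var W$ so that the identities of $\var V$ turn into identities of $\var W$. Up to mutual interpretability, the varieties form the {\em lattice $\LL$ of interpretability types}, studied by Garcia and Taylor in \cite{GT}. The join $\var V\vee\var W$ is obtained by making the two signatures disjoint and imposing the identities of both varieties. The clone of the meet $\var V\wedge\var W$ is the direct product of the two clones. The least element of $\LL$ is given by the variety $\SET$ of sets.

A {\em strong Maltsev condition} is a finite set $\Gamma$ of identities, which we identify with the variety it defines. A variety {\em admits} $\Gamma$ if $\Gamma$ interprets in it, and $\Gamma$ {\em implies} $\Delta$ if $\Gamma$ admits $\Delta$. A {\em Maltsev condition} $M$ is a sequence $M_1,M_2,\dots$ of strong Maltsev conditions in which each member implies the next. A variety admits $M$ if it admits some $M_n$. The types of these varieties form a filter of $\LL$, and two conditions are {\em equivalent} if they have the same filter. We call $M$ {\em trivial} if $\SET$ admits it, and {\em consistent} if a non-trivial variety admits it. We call $M$ {\em prime} if it is non-trivial and $\var V\vee\var W$ admits $M$ only when $\var V$ or $\var W$ does.

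An identity is {\em linear} if each of its sides is a variable or a single operation symbol applied to variables. A Maltsev condition is {\em linear} if all of its identities are linear. It is {\em idempotent} if each $M_n$ entails $f(x,\dots,x)=x$ for all of its symbols $f$. Most of the classical Maltsev conditions are linear and idempotent. The oldest one asks for a {\em Maltsev term}, that is, a term $p$ with $p(x,x,y)=p(y,x,x)=y$, and it characterizes congruence permutability.

The problem of finding the prime Maltsev conditions goes back to \cite{GT}. Among the prime conditions found there are $x=y$, congruence regularity, and having a (not necessarily idempotent) cyclic term of a given prime arity. Congruence permutability was shown to be prime by Tschantz in an unpublished manuscript, and by Gyenizse, Mar\'oti and Z\'adori in \cite{GMZ2}. Bodor, Gyenizse, Mar\'oti and Z\'adori proved in \cite{BGMZ1} that the {\em Taylor varieties}, those that admit a non-trivial idempotent Maltsev condition \cite{T}, form a prime filter. In \cite{BGMZ2} they did the same for the Hobby--McKenzie varieties. On the negative side, congruence distributivity \cite{GT}, $n$-permutability for some $n$ \cite{GMZ1}, the two kinds of semi-distributivity and having a majority term \cite{BGMZ1} are not prime. More is known when only idempotent or linear varieties are joined, see \cite{VW,BS,BOP,OP}.

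These results examine a given condition and decide whether it is prime. In the present paper we look at the collection of all prime linear Maltsev conditions, and we determine both of its ends. The answer involves conditions that seem to be new.

Let $G$ be a finite group acting on a non-empty finite set $X$. The strong Maltsev condition $\Sigma(G,X)$ has a single symbol $f$ of arity $|X|+1$, and it consists of the identities
\begin{align*}
f((x_{gi})_{i\in X},z)&=f((x_i)_{i\in X},z)\quad\text{for all }g\in G,\\
f(x,\dots,x,z)&=x.
\end{align*}
For a non-trivial group $G$, let $X_G$ be the disjoint union of the coset spaces $G/H$ where $H$ runs through the proper subgroups of $G$, and let $\Sigma_G=\Sigma(G,X_G)$. For example, $\Sigma_{\mZ_2}$ is the condition
$$f(x,y,z)=f(y,x,z),\qquad f(x,x,z)=x.$$
We write $\Phi(G)$ for the Frattini subgroup of $G$, the intersection of its maximal subgroups.

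\begin{theorem}\label{groups}
Let $G$ and $K$ be non-trivial finite groups.
\begin{enumerate}
\item The linear idempotent strong Maltsev condition $\Sigma_G$ is prime.
\item $\Sigma_G$ implies $\Sigma_K$ if and only if $G/\Phi(G)$ is a homomorphic image of $K$.
\end{enumerate}
\end{theorem}

It follows that there are $2^{\aleph_0}$ inequivalent prime linear idempotent Maltsev conditions, and that every countable poset embeds in their implication order. So primeness is far from being confined to a few classical conditions. Our main theorem shows that the extreme cases can nevertheless be listed. The cyclic groups of prime order count as simple groups.

\begin{theorem}\label{main}
Every consistent prime linear Maltsev condition is implied by one of the following conditions:
\begin{enumerate}
\item[(a)] having a constant,
\item[(b)] having a Maltsev term,
\item[(c)] $\Sigma_S$, where $S$ is a finite simple group.
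\end{enumerate}
These conditions are consistent and prime, and none of them implies another one (isomorphic groups being identified). Hence they are exactly the strongest consistent prime linear Maltsev conditions.
\end{theorem}

The theorem yields general tests for non-primeness. For example, every consistent prime linear Maltsev condition holds in rational vector spaces, and the idempotent ones hold in all discriminator varieties. This covers Proposition 1.1 of \cite{BGMZ1}, and also the minority, near unanimity, weak near unanimity, and idempotent cyclic terms of all arities. In particular, the variable $z$ cannot be dropped from $\Sigma_G$.

At the other end, we obtain the analogue of the main theorem of \cite{BGMZ1} in which idempotency is replaced by linearity.

\begin{theorem}\label{weakest}
The varieties that admit a non-trivial linear strong Maltsev condition form a prime filter of $\LL$. It is the filter of a linear Maltsev condition, which is therefore the weakest prime linear Maltsev condition.
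\end{theorem}

We do not obtain a list of all prime linear Maltsev conditions. In particular, Theorem \ref{main} puts no restriction on the conditions that hold in every congruence permutable variety, such as congruence modularity.

The work closest to Theorem \ref{main} is that of Meyer and Starke \cite{MS}. They proved that a layer near the top of the pp-constructability poset of finite structures consists of one element corresponding to quasi Maltsev operations and one element for each finite simple group. The use of actions on unions of coset spaces, and the reduction to simple groups, come from their paper. Their result concerns clones on finite sets and does not deal with joins in $\LL$. Our proofs of primeness follow the method of \cite{GMZ2,OP,BGMZ1}: we find a relational structure that is compatible in both varieties. Further sources are named where they are used.

Section 2 collects some facts on linear identities. We prove Theorem \ref{weakest} in Section 3, Theorem \ref{groups} in Section 4, and Theorem \ref{main} in Section 5. The last two sections do not depend on Section 3.

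\section{Some basic facts on linear identities}

Bold capitals stand for algebras, and blackboard bold capitals for relational structures. We refer to \cite{BuS} for the standard facts of universal algebra. A relational structure is {\em compatible} in a variety $\var V$ if $\var V$ has an algebra on the same set whose operations preserve the relations. A structure that is compatible in both $\var V$ and $\var W$ is compatible in $\var V\vee\var W$. We shall often use that a non-trivial variety has algebras of every large enough cardinality.

Let $\Omega$ be a countably infinite set of variables, and let $\alg F_{\var V}$ be the free algebra of $\var V$ over $\Omega$. A {\em substitution} is a map $\sigma\colon\Omega\to\Omega$, and we use the same letter for the endomorphism of $\alg F_{\var V}$ that extends it. We call a map $\xi\colon F_{\var V}\to F_{\var W}$ {\em minor preserving} if $\xi(x)=x$ for all $x\in\Omega$, and $\xi(\sigma u)=\sigma\xi(u)$ for all substitutions $\sigma$ and all $u\in F_{\var V}$. The following observation is well known, see \cite{BOP}.

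\begin{lemma}\label{transfer}
If there is a minor preserving map $\xi\colon F_{\var V}\to F_{\var W}$, then $\var W$ admits every linear Maltsev condition that $\var V$ admits.
\end{lemma}

\begin{proof}
Suppose that the terms $t_f$ of $\var V$ satisfy a set of linear identities in the symbols $f$. If $t_f$ is a term in $x_1,\dots,x_n$, then it is fixed by a retraction of $\Omega$ onto $\{x_1,\dots,x_n\}$, and hence so is $\xi(t_f)$. Thus $\xi(t_f)$ is also a term in these variables. Each side of each identity is a variable or is of the form $\sigma t_f$. So the terms $\xi(t_f)$ satisfy the same identities in $\var W$.
\end{proof}

Two particular varieties play a role in the proof of the main theorem. The variety $\var H$ of {\em heaps} is generated by the algebras $(G;\,xy^{-1}z)$ where $G$ is a group. The variety $\var Z$ has a constant $c$ and a binary operation $d$, and is defined by
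$$d(x,x)=x,\qquad d(x,c)=d(c,x)=c.$$
The next two lemmas show that neither variety has unexpected linear identities. The terms $\varphi_n$ in the first proof are the Catalan operations of \cite{BGJLW}. We construct them by the argument that is used to fill horns in simplicial groups.

\begin{lemma}\label{heaps}
A linear Maltsev condition admitted by $\var H$ is admitted by every variety with a Maltsev term.
\end{lemma}

\begin{proof}
Let $\var V$ have a Maltsev term $p$.

\begin{cla}
There are terms $\varphi_n(y_0,\dots,y_{2n})$ of $\var V$ for $n\geq0$ such that $\varphi_0=y_0$, and for $1\leq i\leq 2n$ the equation
$$\varphi_n(y_0,\dots,y_{2n})=\varphi_{n-1}(y_0,\dots,y_{i-2},y_{i+1},\dots,y_{2n})$$
holds in $\var V$ whenever $y_{i-1}=y_i$.
\end{cla}

\begin{claimproof}
We use induction on $n$, and work in the free algebra over $y_0,\dots,y_{2n}$. Let $t_i$ be the right side of the displayed equation. Let $\sigma_i$ be the endomorphism that sends $y_i$ to $y_{i-1}$ and fixes the other generators. Its kernel $\theta_i$ is the congruence generated by $(y_{i-1},y_i)$, and $\sigma_it_i=t_i$. We need an element that is congruent to $t_i$ modulo $\theta_i$ for every $i$.

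Let $j<i$. Then $t_j\equiv t_i$ modulo $\theta_i\vee\theta_j$. This is clear if $j=i-1$. If $j<i-1$, then both elements are congruent to the value of $\varphi_{n-2}$ at the tuple from which $y_{j-1},y_j,y_{i-1},y_i$ are omitted. Moreover, $\sigma_i$ fixes $y_{j-1}$ and $y_j$, so it maps $\theta_i\vee\theta_j$ into $\theta_j$.

Put $w_1=t_1$ and $w_i=p(t_i,\sigma_iw_{i-1},w_{i-1})$ for $i\geq2$. We show by induction on $i$ that $w_i\equiv t_j$ modulo $\theta_j$ for all $j\leq i$. For $j=i$, this follows from $\sigma_iw_{i-1}\equiv w_{i-1}$ modulo $\theta_i$. For $j<i$, we have $w_{i-1}\equiv t_j\equiv t_i$ modulo $\theta_i\vee\theta_j$. So $\sigma_iw_{i-1}\equiv t_i$ modulo $\theta_j$, and then $w_i\equiv w_{i-1}\equiv t_j$ modulo $\theta_j$. We take $\varphi_n=w_{2n}$.
\end{claimproof}

The free heap $\alg F_{\var H}$ consists of the elements $y_0y_1^{-1}y_2\cdots y_{2n-1}^{-1}y_{2n}$ of the free group over $\Omega$, where the $y_i$ are arbitrary variables. Two such words are equal in the free group if and only if cancellations of equal adjacent letters take them to the same reduced word. By the claim, sending the above word to $\varphi_n(y_0,\dots,y_{2n})$ is a well-defined map from $F_{\var H}$ to $F_{\var V}$. It is minor preserving, so Lemma \ref{transfer} applies.
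\end{proof}

\begin{lemma}\label{zero}
A linear Maltsev condition admitted by $\var Z$ is admitted by every variety with a constant.
\end{lemma}

\begin{proof}
Let $\var V$ have a constant. For a term $t$ of $\var Z$, let $\xi(t)$ be this constant if the symbol $c$ occurs in $t$, and let it be the leftmost variable of $t$ otherwise. To see that $\xi$ is well defined on $F_{\var Z}$, consider the algebra of $\var Z$ on $\{0,1,e\}$ in which $c=e$ and $d(a,b)=a$ for $a,b\in\{0,1\}$. On arguments from $\{0,1\}$, the value of $t$ is $e$ in the first case, and it is the value of the leftmost variable in the second. Clearly $\xi$ is minor preserving.
\end{proof}

The join of the two varieties is much stronger. Recall that a variety is {\em arithmetical}, that is, congruence permutable and congruence distributive, if and only if it has a Maltsev term and a majority term.

\begin{lemma}\label{join}
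The variety $\var H\vee\var Z$ is arithmetical and has a constant.
\end{lemma}

\begin{proof}
The heap operation $p$ is a Maltsev term and satisfies $p(p(x,z,u),u,z)=x$. Let
$$m(x,y,z)=p\bigl(d(p(x,z,c),p(y,z,c)),c,z\bigr).$$
Then $m(x,x,z)=p(p(x,z,c),c,z)=x$. If $x=z$ or $y=z$, then one of the arguments of $d$ equals $c$, and $m(x,y,z)=p(c,c,z)=z$. So $m$ is a majority term.
\end{proof}

\section{The weakest prime linear Maltsev condition}

In this section we adapt the construction in Section 4 of \cite{BGMZ1}. For a unary term operation $t$ of a variety $\var V$, let $F_t$ be the set of those $u\in F_{\var V}$ that turn into $t(x)$ when all variables are replaced by $x$. These sets partition $F_{\var V}$, and they are closed under substitutions. Substitutions act coordinatewise on products of such sets.

A {\em selector} on such a set, or on a finite product of them, is a map $\xi$ to $\Omega$ that commutes with all substitutions. If $u$ is written with the variables of a non-empty finite set, then $\xi(u)$ lies in this set, since it is fixed by every substitution that fixes the set pointwise.

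\begin{lemma}\label{selector}
Let $\eta$ be a selector on $F_{t_1}\times\dots\times F_{t_n}$, where the factors may come from different varieties. Then there are a unique index $\ell$ and a unique selector $\xi$ on $F_{t_\ell}$ such that $\eta(u_1,\dots,u_n)=\xi(u_\ell)$ for all $u_1,\dots,u_n$.
\end{lemma}

\begin{proof}
We have $\eta(t_1(x_1),\dots,t_n(x_n))=x_\ell$ for some $\ell$, and this $\ell$ is the only possible index. Given $u_1,\dots,u_n$, choose elements $u_i'\in F_{t_i}$ written with pairwise disjoint finite sets $\Omega_i$ of variables, and a substitution $\sigma$ with $\sigma u_i'=u_i$ for all $i$. By sending each $\Omega_i$ to $x_i$, we see that $\eta(u_1',\dots,u_n')\in\Omega_\ell$. Let $\tau$ agree with $\sigma$ on $\Omega_\ell$ and send all other variables to $x_1$. Then
$$\eta(u_1,\dots,u_n)=\sigma\eta(u'_1,\dots,u'_n)=\tau\eta(u'_1,\dots,u'_n)=\eta(t_1(x_1),\dots,u_\ell,\dots,t_n(x_1)).$$
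So $\eta$ depends only on $u_\ell$, and the resulting function of $u_\ell$ is a selector.
\end{proof}

Let $\mB$ be the structure on $B=\{0,1\}$ with the ternary relation $$\{(1,0,0),(0,1,0),(0,0,1)\}.$$ It is well known that the only polymorphisms of $\mB$ are the projections.

\begin{lemma}\label{trivlin}
For a variety $\var V$ the following are equivalent.
\begin{enumerate}
\item Every linear strong Maltsev condition admitted by $\var V$ is trivial.
\item Each of the sets $F_t$ has a selector.
\item For every large enough cardinal $\kappa$, the disjoint union of $2^\kappa$ copies of $\mB^\kappa$ is compatible in $\var V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). Every finite set of linear identities between term operations of $\var V$ can be satisfied by replacing each term operation with a projection of the same arity. By compactness, one choice of projections satisfies all of these identities. This choice gives a selector on each $F_t$, so (2) holds.

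Assume (2). Let $H_t$ be the set of selectors on $F_t$, and let $\mA$ be the disjoint union of the structures $\mB^{H_t}$. For an $n$-ary term operation $f$ of $\var V$ we define an operation $f^*$ on $A$ as follows. Let $a_i\in B^{H_{t_i}}$ for $1\leq i\leq n$, and let $t=f(t_1,\dots,t_n)$. For each $\eta\in H_t$, the map $(u_1,\dots,u_n)\mapsto\eta(f(u_1,\dots,u_n))$ is a selector on $F_{t_1}\times\dots\times F_{t_n}$. Let $(\ell,\xi)$ be the pair given by Lemma \ref{selector}. We define $f^*(a_1,\dots,a_n)\in B^{H_t}$ by
$$f^*(a_1,\dots,a_n)(\eta)=a_\ell(\xi).$$
Once $t_1,\dots,t_n$ are fixed, each coordinate of $f^*$ is a projection. So $f^*$ is a polymorphism of $\mA$.

The map $f\mapsto f^*$ sends projections to projections. It also preserves composition. Indeed, let $h=f(g_1,\dots,g_m)$, and suppose that $\eta$ yields the pair $(j,\eta')$ for $f$, while $\eta'$ yields $(\ell,\xi)$ for $g_j$. Then $\eta(h(\bar u))=\eta'(g_j(\bar u))=\xi(u_\ell)$, so by uniqueness $\eta$ yields $(\ell,\xi)$ for $h$. Thus $\mA$ is compatible in $\var V$, and in particular $\var V$ is non-trivial.

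Let $\kappa$ be an infinite cardinal that is at least $|F_{\var V}|$ and at least $|H_t|$ for all $t$. Since no $H_t$ is empty, $\mA^\kappa$ is a disjoint union of at most $2^\kappa$ copies of $\mB^\kappa$. We multiply it by an algebra of $\var V$ of cardinality $2^\kappa$, equipped with the relation that consists of the constant triples. This gives the structure in (3).

Assume (3). The structure in (3) has $\mB$ as a retract. By composing its polymorphisms with the embedding and the retraction, we obtain polymorphisms of $\mB$ that satisfy the same linear identities. These are projections, so (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weakest}]
If $\var V$ and $\var W$ admit only trivial linear strong Maltsev conditions, then the structure in Lemma \ref{trivlin}(3) is compatible in both of them for a common $\kappa$. The last paragraph of the proof of the lemma then applies to $\var V\vee\var W$, so the join also admits only trivial ones.

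Now let $\var V$ and $\var W$ be defined by non-trivial linear strong Maltsev conditions. Each of them has a set $F_t$ without selectors. The product of these two sets is one of the corresponding sets for $\var V\wedge\var W$, and it has no selector by Lemma \ref{selector}. Hence some non-trivial linear strong Maltsev condition is implied by both of the given ones. There are only countably many such conditions, so we can form a sequence of them in which each member implies the next, and every one of them implies some member. This sequence is the required Maltsev condition. It is implied by every non-trivial linear Maltsev condition.
\end{proof}

The sequence cannot be expected to stop, as it was shown in \cite{BMOOPW} that there is no weakest non-trivial finite set of height one identities.

\section{Maltsev conditions assigned to finite groups}

A {\em $G$-algebra} is an algebra on which the group $G$ acts by automorphisms. An {\em invariant block} of a $G$-algebra is a block of some congruence that is mapped onto itself by every element of $G$. The conditions $\Sigma(G,X)$ express a fixed point property of these blocks.

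\begin{lemma}\label{fixed}
A variety $\var V$ admits $\Sigma(G,X)$ if and only if the following holds. Let $\alg A\in\var V$ be a $G$-algebra with a fixed point, and let $B$ be an invariant block such that the stabilizer of each point of $X$ fixes a point of $B$. Then $G$ fixes a point of $B$.
\end{lemma}

\begin{proof}
Let the term $f$ witness $\Sigma(G,X)$, and let $c$ be a fixed point of $\alg A$. The assumption on $B$ gives a $G$-equivariant map $i\mapsto a_i$ from $X$ to $B$. The element $f((a_i)_{i\in X},c)$ is fixed by $G$. It lies in $B$, since it is congruent to $f(a,\dots,a,c)=a$ for any $a\in B$.

Conversely, let $\alg F$ be the free algebra of $\var V$ over the variables $x_i$, $i\in X$, and $z$. Let $G$ act on $\alg F$ by $gx_i=x_{gi}$ and $gz=z$. Let $\pi$ be the homomorphism from $\alg F$ onto the free algebra over $x$ and $z$ that sends each $x_i$ to $x$ and fixes $z$. Then $\pi^{-1}(x)$ is an invariant block that contains every $x_i$. A fixed point in this block is precisely a term that witnesses $\Sigma(G,X)$.
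\end{proof}

For $X=X_G$, the assumption on $B$ says that every proper subgroup of $G$ fixes a point of $B$. This leaves very little freedom in a counterexample.

Let $G$ be non-trivial and let $\kappa$ be an infinite cardinal. Let $U$ be the disjoint union of $\kappa$ copies of the $G$-set $X_G$, and let $U^+$ be obtained from $U$ by adding $\kappa$ fixed points. The base set of the structure $\mA_{G,\kappa}$ is the disjoint union of $\kappa$ copies of $U$ and $\kappa$ copies of $U^+$. Its relations are the equivalence whose blocks are these copies, and the graphs of the permutations given by the elements of $G$.

\begin{lemma}\label{witness}
If $\mA_{G,\kappa}$ is compatible in $\var V$ for some $\kappa$, then $\var V$ does not admit $\Sigma_G$. If $\var V$ does not admit $\Sigma_G$, then $\mA_{G,\kappa}$ is compatible in $\var V$ for every large enough $\kappa$.
\end{lemma}

\begin{proof}
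The first statement follows from Lemma \ref{fixed}, applied to a copy of $U$.

Suppose that $\var V$ does not admit $\Sigma_G$, and take $\alg F$ and $\pi$ from the preceding proof with $X=X_G$. Every fibre of $\pi$ is $G$-invariant. The fibre over $z$ has a fixed point, and the fibre over $x$ has none. If $H$ is a proper subgroup of $G$, then it fixes some $i\in X_G$, and so it fixes the element $q(x_i,z)$ of the fibre over $q(x,z)$. Thus every proper subgroup fixes a point in every fibre.

Since $\var V$ is non-trivial, for every large enough infinite $\kappa\geq|F|$ it has an algebra $\alg D$ of cardinality $\kappa$. Let $G$ act on $\alg E=\alg D^G$ by $(ge)(h)=e(g^{-1}h)$. For every subgroup $H$, including $G$ itself, $E$ has $\kappa$ elements whose stabilizer is exactly $H$. For example, take the maps that are constant on the cosets $Hh$ and have different values on different cosets.

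Consider the $G$-algebra $\alg F\times\alg E\times\alg D$, where the action on the last factor is trivial, together with the kernel of $(u,e,d)\mapsto(\pi(u),d)$. Its blocks are the sets $\pi^{-1}(q)\times E\times\{d\}$. Each block has cardinality $\kappa$, and for each proper subgroup $H$ it has $\kappa$ points whose stabilizer is exactly $H$. It has $\kappa$ fixed points if $\pi^{-1}(q)$ has a fixed point, and none otherwise. A $G$-set is determined by the number of its orbits of each type, so each block is isomorphic to $U$ or to $U^+$. There are $\kappa$ blocks in all. The $\kappa$ blocks with $q=x$ are of the first kind, and the $\kappa$ blocks with $q=z$ are of the second. Hence we have obtained $\mA_{G,\kappa}$.
\end{proof}

To separate the conditions $\Sigma_G$, we need suitable examples. For a non-trivial finite group $K$, let $Y=X_K$, and let $c$ be a new point fixed by $K$. Let $\sim$ be the equivalence on $Y\cup\{c\}$ with the blocks $Y$ and $\{c\}$. We take the algebra on $Y\cup\{c\}$ with all operations that commute with the action of $K$ and preserve $\sim$, and we let $\var W_K$ be the variety generated by it.

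\begin{lemma}\label{example}
The variety $\var W_K$ has a constant and a Maltsev term, and it does not admit $\Sigma_K$. It admits $\Sigma_G$ whenever $G/\Phi(G)$ is not a homomorphic image of $K$.
\end{lemma}

\begin{proof}
The constant operation with value $c$ is an operation of the algebra. So is the Maltsev operation $p(x,y,z)$ whose value is $z$ if $x=y$ or $x\sim y\not\sim z$, and is $x$ otherwise. By Lemma \ref{fixed} applied to the block $Y$, the variety does not admit $\Sigma_K$.

Suppose that $G/\Phi(G)$ is not a homomorphic image of $K$. The group $G$ acts on $Y^{X_G}$ by permuting the coordinates, and $K$ acts on it coordinatewise. The two actions commute, so $K$ acts on the set $O$ of $G$-orbits.

\begin{cla} $K$ has no fixed point in $O$. \end{cla}

\begin{claimproof}
Suppose that $K$ fixes the orbit of $(y_i)_{i\in X_G}$. Then
$$\Lambda=\{(g,k)\in G\times K\colon ky_i=y_{gi}\text{ for all }i\}$$
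is a subgroup that projects onto $K$. For a subgroup $H$ of $G$, let $\Lambda(H)$ be the set of those $k$ for which $(g,k)\in\Lambda$ with some $g\in H$. If $H$ is proper, then it fixes some $i$, so $\Lambda(H)$ fixes $y_i$, and hence $\Lambda(H)\neq K$. It follows that $\Lambda$ projects onto $G$ as well.

By Goursat's lemma, $N=\{g\colon(g,1)\in\Lambda\}$ is a normal subgroup of $G$, and $G/N$ is a homomorphic image of $K$. If a maximal subgroup $H$ did not contain $N$, then we would have $\Lambda(H)=\Lambda(HN)=\Lambda(G)=K$. So $N\subseteq\Phi(G)$, and $G/\Phi(G)$ is a homomorphic image of $K$, a contradiction.
\end{claimproof}

Every proper subgroup of $K$ fixes a point of $Y$. So by the claim there is a $K$-equivariant map $\psi\colon O\to Y$, and we may choose it so that it sends the orbit of $(y,\dots,y)$ to $y$ for all $y\in Y$. Let $f(\bar x,z)$ be the value of $\psi$ at the orbit of $\bar x$ if all entries of $\bar x$ are in $Y$, and let it be $c$ otherwise. Then $f$ commutes with $K$, preserves $\sim$, and satisfies $\Sigma_G$.
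\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The condition $\Sigma_G$ is non-trivial, since $G$ has no fixed point in $X_G$. If neither $\var V$ nor $\var W$ admits it, then by Lemma \ref{witness} the same structure $\mA_{G,\kappa}$ is compatible in both of them, and so in their join. By the same lemma, $\var V\vee\var W$ does not admit $\Sigma_G$. This proves (1).

The ``only if'' part of (2) follows from Lemma \ref{example}. For the converse we use Lemma \ref{fixed} twice.

First, $\Sigma_G$ implies $\Sigma_{G/\Phi(G)}$. Indeed, a $G/\Phi(G)$-algebra can be viewed as a $G$-algebra, and every proper subgroup of $G$ has a proper image in $G/\Phi(G)$.

Second, if $N$ is a proper normal subgroup of $K$, then $\Sigma_{K/N}$ implies $\Sigma_K$. To see this, let $\alg A$ be a $K$-algebra with a fixed point, and let $B$ be an invariant block in which every proper subgroup of $K$ fixes a point. The points fixed by $N$ form a $K/N$-algebra $\alg A'$ with a fixed point. The set $B\cap A'$ is an invariant block of $\alg A'$, and every proper subgroup of $K/N$ fixes a point of it. So $\Sigma_{K/N}$ gives a point of $B$ fixed by $K$.
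\end{proof}

Every condition $\Sigma(G,X)$ factors into these primes.

\begin{proposition}\label{factor}
A variety admits $\Sigma(G,X)$ if and only if it admits $\Sigma_K$ for every subgroup $K$ of $G$ that has no fixed point in $X$.
\end{proposition}

\begin{proof}
A term that witnesses $\Sigma(G,X)$ also witnesses $\Sigma(K,X)$. If $K$ has no fixed point in $X$, then all of its point stabilizers are proper, so $\Sigma(K,X)$ implies $\Sigma_K$ by Lemma \ref{fixed}.

For the converse, let $B$ be as in Lemma \ref{fixed}. We show by induction on $|K|$ that every subgroup $K$ of $G$ fixes a point of $B$. If $K$ fixes a point of $X$, this holds by the assumption on $B$. Otherwise it follows from $\Sigma_K$ and the induction hypothesis.
\end{proof}

We can now decide primeness for all Maltsev conditions built from these symmetries, whether they are strong or not.

\begin{corollary}\label{symmetric}
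The following hold.
\begin{enumerate}
\item $\Sigma(G,X)$ is prime if and only if $G$ has a subgroup $K$ without fixed points in $X$ such that $K/\Phi(K)$ is a homomorphic image of every such subgroup.
\item Let $M$ be a Maltsev condition in which each $M_n$ is a finite join of conditions of the form $\Sigma(G,X)$. Then $M$ is prime if and only if it is equivalent to a sequence $\Sigma_{G_1},\Sigma_{G_2},\dots$ where $G_1,G_2,\dots$ are non-trivial finite groups and each of them is a homomorphic image of the next.
\item Every countable poset embeds in the poset of prime linear idempotent Maltsev conditions, and the latter has $2^{\aleph_0}$ elements up to equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
A finite join of prime strong conditions is prime if and only if one of the joinands implies all the others. So (1) follows from Proposition \ref{factor} and Theorem \ref{groups}.

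A sequence as in (2) is a Maltsev condition by Theorem \ref{groups}. Its filter is the union of a chain of prime filters, so it is prime. Conversely, let $M$ be prime. Each $M_n$ is a finite join of conditions $\Sigma_K$, so one of them, say $\Sigma_{K_n}$, admits $M$. This means that for all large enough $m$ we have the implications
$$M_n\Rightarrow\Sigma_{K_n}\Rightarrow M_m\Rightarrow\Sigma_{K_m}.$$
After passing to a subsequence, $M$ is equivalent to $\Sigma_{K_1},\Sigma_{K_2},\dots$, and $K_n/\Phi(K_n)$ is a homomorphic image of $K_{n+1}$. An onto homomorphism maps the Frattini subgroup into the Frattini subgroup, so the groups $G_n=K_n/\Phi(K_n)$ are as required.

For (3), let $P$ be a non-empty set of primes, and let $G_n$ be the product of the groups $\mZ_p$ over the first $n$ elements $p$ of $P$, or over all of $P$ if $|P|<n$. Let $\mathfrak F_P$ be the filter of $\Sigma_{G_1},\Sigma_{G_2},\dots$. By Theorem \ref{groups}, $P\subseteq P'$ implies $\mathfrak F_P\subseteq\mathfrak F_{P'}$, and $\Sigma_{\mZ_q}$ belongs to $\mathfrak F_P$ if and only if $q\in P$. So $P\mapsto\mathfrak F_P$ is an order embedding. There are at most $2^{\aleph_0}$ Maltsev conditions altogether.
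\end{proof}

\section{The strongest prime linear Maltsev conditions}

The key step towards the main theorem is that the symmetries of the preceding section are the only obstacles left in an arithmetical variety with a constant.

We use the Chinese remainder theorem. If $\theta_1,\dots,\theta_m$ are congruences of an algebra in an arithmetical variety, and $(a_i,a_j)\in\theta_i\vee\theta_j$ for all $i$ and $j$, then some element is congruent to $a_i$ modulo $\theta_i$ for every $i$. This follows by induction on $m$ from the equality $\bigcap_{i<m}(\theta_i\vee\theta_m)=(\bigcap_{i<m}\theta_i)\circ\theta_m$.

\begin{theorem}\label{top}
Let $\var V$ be an arithmetical variety with a constant $c$, and suppose that $\var V$ admits $\Sigma_S$ for every finite simple group $S$. Then $\var V$ admits every consistent linear Maltsev condition.
\end{theorem}

\begin{proof}
Every non-trivial finite group has a simple homomorphic image. So by Theorem \ref{groups}, $\var V$ admits $\Sigma_K$ for all non-trivial finite $K$. By Proposition \ref{factor}, it admits $\Sigma(G,G)$ for every finite group $G$ acting regularly on itself. The value of $c$ is fixed by every automorphism. Hence Lemma \ref{fixed} gives the following.
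\begin{equation}\label{star}
\text{Every invariant block of a $G$-algebra in $\var V$ contains a fixed point.}
\end{equation}

Let $\var U$ be a non-trivial variety. By Lemma \ref{transfer}, it suffices to construct a minor preserving map $\xi\colon F_{\var U}\to F_{\var V}$. For $u\in F_{\var U}$, let $\supp u$ be the finite set of variables on which $u$ depends. The element $\sigma u$ is determined by the restriction of $\sigma$ to $\supp u$. If this restriction is injective, then $\supp\sigma u=\sigma(\supp u)$. Otherwise $\sigma u$ has a smaller support than $u$. We define $\xi(u)$ by induction on $k=|\supp u|$, in such a way that $\xi(\sigma u)=\sigma\xi(u)$ for all $\sigma$.

If $k=0$, let $\xi(u)=c$. If $\supp u=\{x\}$, let $\xi(u)=x$. These values commute with substitutions. Since $\var U$ is non-trivial, they give $\xi(x)=x$ for all $x\in\Omega$.

Let $k\geq2$ and $X=\{x_1,\dots,x_k\}$. The permutations of $\Omega$ act on the elements with $k$-element support. From each orbit we choose one element $u$ with $\supp u=X$. Let $\alg A$ be the subalgebra of $\alg F_{\var V}$ generated by $X$, and let
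$$B=\{v\in A\colon \sigma v=\xi(\sigma u)\text{ for every substitution $\sigma$ that is not injective on $X$}\}.$$
The values of $\xi$ in this formula have already been defined.

\begin{cla} $B$ is a block of a congruence of $\alg A$. \end{cla}

\begin{claimproof}
For $i<j\leq k$, let $\sigma_{ij}$ send $x_j$ to $x_i$ and fix the other variables. Its kernel $\theta_{ij}$ on $\alg A$ is the congruence generated by $(x_i,x_j)$. Let $v_{ij}=\xi(\sigma_{ij}u)$. By the induction hypothesis, $v_{ij}$ is fixed by $\sigma_{ij}$, and it is fixed by any retraction of $\Omega$ onto $X$, so it lies in $A$. A substitution $\sigma$ is not injective on $X$ if and only if $\sigma=\sigma\sigma_{ij}$ for some $i<j\leq k$. In that case $\xi(\sigma u)=\sigma v_{ij}$. It follows that
$$B=\{v\in A\colon v\equiv v_{ij}\text{ modulo }\theta_{ij}\text{ for all }i<j\leq k\}.$$
It remains to show that this set is not empty. Take two pairs $i<j$ and $l<m$. Let $\tau$ be a substitution whose kernel on $X$ is the equivalence generated by $(x_i,x_j)$ and $(x_l,x_m)$. Its kernel on $\alg A$ is $\theta_{ij}\vee\theta_{lm}$, and
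$$\tau v_{ij}=\xi(\tau u)=\tau v_{lm}.$$
So the Chinese remainder theorem applies, and $B$ is a block of $\bigcap\theta_{ij}$.
\end{claimproof}

Let $G$ be the group of those permutations of $X$ that fix $u$. It acts on $\alg A$ by automorphisms. The block $B$ is invariant, because for $g\in G$, $v\in B$ and $\sigma$ not injective on $X$ we have $\sigma gv=\xi(\sigma gu)=\xi(\sigma u)$. By \eqref{star}, $G$ fixes some $v\in B$. We put
$$\xi(\sigma u)=\sigma v\quad\text{for every $\sigma$ that is injective on $X$.}$$
This is well defined. Indeed, if $\sigma u=\sigma'u$ for two such substitutions, then $\sigma(X)=\sigma'(X)$, so $\sigma'=\sigma g$ on $X$ for a permutation $g$ of $X$. Then $gu=u$, and hence $\sigma'v=\sigma gv=\sigma v$.

Since $v\in B$, the equality $\xi(\sigma u)=\sigma v$ now holds for all substitutions $\sigma$. Therefore $\xi(\tau\sigma u)=\tau\sigma v=\tau\xi(\sigma u)$ for all $\tau$ and $\sigma$, which completes the induction.
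\end{proof}

The next lemma is probably folklore.

\begin{lemma}\label{constant}
Having a constant is a prime Maltsev condition.
\end{lemma}

\begin{proof}
The condition is non-trivial. Let $\var V$ have no constant, and let $\alg F$ be its free algebra over $x$ and $y$. The subuniverses $P$ and $Q$ generated by $x$ and by $y$ are disjoint. Take $\alg D\in\var V$ of a large infinite cardinality $\kappa$. Then $P^2\times D$ and $Q^2\times D$ are disjoint subuniverses of $\alg F^2\times\alg D$. Both of them have cardinality $\kappa$, and so does the complement of their union. This structure with two unary relations depends only on $\kappa$. So it is compatible in the join of any two varieties without constants, if $\kappa$ is large enough. The value of a constant lies in every non-empty subuniverse, so the join has no constant.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
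Let $M$ be a consistent prime linear Maltsev condition. By Lemma \ref{join} and Theorem \ref{top}, the join of $\var H$, $\var Z$ and all the varieties $\Sigma_S$ with $S$ finite simple admits some $M_n$. Since $M_n$ is a finite set of identities, there are finitely many simple groups $S_1,\dots,S_r$ such that
$$\var H\vee\var Z\vee\Sigma_{S_1}\vee\dots\vee\Sigma_{S_r}$$
admits $M_n$. As $M$ is prime, one of the joinands admits $M$. If it is $\var Z$, then (a) implies $M$ by Lemma \ref{zero}. If it is $\var H$, then (b) implies $M$ by Lemma \ref{heaps}. Otherwise one of the conditions in (c) implies $M$.

The listed conditions are prime by Lemma \ref{constant}, by \cite{GMZ2}, and by Theorem \ref{groups}, respectively. They are consistent, as rational vector spaces admit all of them; for $\Sigma_S$ take the average of the $x_i$.

It remains to compare them. Simple groups have trivial Frattini subgroup, so by Theorem \ref{groups}, $\Sigma_S$ implies $\Sigma_{S'}$ only if $S\cong S'$. By Lemma \ref{example}, neither (a) nor (b) implies any $\Sigma_S$. Semilattices admit every $\Sigma_S$ by the meet of the $x_i$, but they admit neither (a) nor (b). Finally, heaps have no constant, and pointed sets have no Maltsev term.
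\end{proof}

We derive the tests mentioned in the introduction. A {\em discriminator variety} is generated by algebras that have a common term $t(x,y,z)$ whose value is $z$ if $x=y$, and is $x$ otherwise.

\begin{corollary}\label{tests}
Let $M$ be a consistent prime linear Maltsev condition.
\begin{enumerate}
\item The variety of rational vector spaces admits $M$.
\item If $M$ is idempotent, then every discriminator variety admits $M$.
\item Suppose that $M$ is idempotent, and either all arithmetical varieties admit $M$, or each identity of $M$ has at most two variables. Then all congruence permutable varieties admit $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) is immediate from Theorem \ref{main}.

Let $M$ be idempotent. The idempotent term operations of pointed sets are projections and $M$ is non-trivial, so (a) does not imply $M$. The discriminator $t$ is a Maltsev term. The value of $t(t(x,y,u),t(x,y,v),v)$ is $u$ if $x=y$, and is $v$ otherwise. By nesting this term, we obtain an operation $f(\bar x,z)$ whose value is the common entry of $\bar x$ if $\bar x$ is constant, and is $z$ otherwise. It satisfies $\Sigma_S$, which proves (2).

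For (3), suppose first that all arithmetical varieties admit $M$. Then so does $\var H\vee\var Z$. Lemma \ref{zero} shows that $\var Z$ does not admit $M$. So $\var H$ does, and Lemma \ref{heaps} applies.

Now suppose that the identities of $M$ have at most two variables. By (2), some $M_n$ is satisfied by term operations of the two-element algebra $(\{0,1\};t)$. These operations are idempotent and self-dual. So whenever $x$ and $y$ are substituted for the arguments of one of them, the result is $x$ or $y$. To reduce to the first case, it suffices to find terms with the same two-variable substitution instances in an arbitrary arithmetical variety.

Let $k\geq 2$, and let $I$ be the set of non-constant tuples $a\in\{x,y\}^k$ with $a_1=x$. Let $\alg F$ be the free algebra of the arithmetical variety over $x$ and $y$, and let $R$ be the subuniverse of $\alg F^I$ generated by the tuples $(a_i)_{a\in I}$, $1\leq i\leq k$. For different $a,b\in I$, the pairs $(a_i,b_i)$ take at least three of the four values in $\{x,y\}^2$, and the Maltsev term produces the fourth. Since there is a majority term, $R$ is determined by its projections onto at most two coordinates \cite{BP}. Hence $\{x,y\}^I\subseteq R$, which gives the required terms.
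\end{proof}

Thus, by (1), no consistent linear Maltsev condition is prime if it implies congruence meet semi-distributivity or a minority term. By (2), no consistent linear idempotent condition is prime if it implies an idempotent cyclic term of arity $n\geq2$, since the discriminator algebra on $\mZ_n$ has a fixed-point-free automorphism of order $n$. By (3), having a weak near unanimity term of a given arity is not prime, as abelian groups have no such term. Item (3) also suggests why the conditions $\Sigma_G$ do not occur among the classical ones. They fail in the congruence permutable varieties $\var W_G$, so they cannot be expressed by linear idempotent identities in two variables.

Finally, we compare the new prime filters with that of the Taylor varieties. Let $P$ be the set of all primes, and consider the filter $\mathfrak F_P$ from the proof of Corollary \ref{symmetric}. All of its members are Taylor varieties. By the theorem of Barto and Kozik \cite{BK}, a finite algebra $\alg A$ in a Taylor variety has an idempotent cyclic term of every prime arity $p>|A|$, and such a term yields $\Sigma_{\mZ_p}$. So the two prime filters contain the same finitely generated varieties, and every finitely generated Taylor variety admits one of the strongest prime conditions. The filters are nevertheless different. A reduced word is fixed by a permutation of the letters only if all of its letters are fixed, and so the Taylor variety $\var H$ admits none of the conditions $\Sigma_G$.

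\end{document}
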